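\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hh}{\widehat{h}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\title{The elliptic sieve via divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bhakta, Loughran, Rydin Myerson and Nakahara showed, under suitable hypotheses, that a ramified Brauer class on an elliptic curve over $\Q$ vanishes at very few multiples of a given point. We give a shorter proof, which uses the large sieve inequality and needs no exponential sums over primes. It also improves the exponent in their logarithmic saving to $1/2-\epsilon$, with a constant that is polynomial in the height of the point.
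\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Sums of two squares}
By a theorem of Landau, the proportion of positive integers up to $B$ which are sums of two squares has order $(\log B)^{-1/2}$. Bhakta, Loughran, Rydin Myerson and Nakahara \cite{BLRN} found an upper bound of a similar kind for the $y$-coordinates of points on an elliptic curve. The purpose of this paper is to simplify their proof. The new argument also gives a stronger bound.

Throughout, $E$ is an elliptic curve over $\Q$ with a fixed integral Weierstrass equation, $P\in E(\Q)$ has infinite order, and $B\geq 3$. We write $\hh$ for the canonical height and $E(\R)^0$ for the identity component of $E(\R)$.

\begin{theorem}\label{thm:y}
If $P\in E(\R)^0$, then
\[
\#\{|n|\leq B: y(nP)\text{ is a sum of two rational squares}\}
\ll_E \hh(P)^{1/2}\frac{B(\log\log B)^3}{(\log B)^{1/2}}.
\]
\end{theorem}

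The corresponding bound in \cite[Thm.~1.1]{BLRN} is $B/(\log B)^\omega$, for some $\omega>0$ depending on $E$ and $P$.

\subsection{Conic bundles}
Theorem~\ref{thm:y} counts the fibres with a rational point in a family of conics. This problem was studied by Serre \cite{Ser90} for families over projective space, and by Berg and Nakahara \cite{BN} for families over elliptic curves. A fibre over a rational point is called \emph{non-split} if it consists of two lines which are conjugate over a quadratic field, its \emph{splitting field}. The next result sharpens \cite[Thm.~1.2]{BLRN}.

\begin{theorem}\label{thm:conic}
Let $f:X\to E$ be a non-singular conic bundle and let $P\in E(\R)^0$. Suppose that the fibre above some multiple of $P$ is non-split and that its splitting field is imaginary. Then
\[
\#\{|n|\leq B: nP\in f(X(\Q))\}\ll_{E,X}\hh(P)^{1/2}\frac{B(\log\log B)^3}{(\log B)^{1/2}}.
\]
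\end{theorem}

The condition on $P$ cannot be dropped \cite[Example~1.3]{BLRN}.

\subsection{Proof ingredients}
The starting point is that of \cite{BLRN}. Let $\beta_n$ be the elliptic divisibility sequence of $P$, and let $\chi$ be the Dirichlet character of the splitting field. If the fibre above $nP$ has a rational point then, apart from a few exceptional $n$, we have $\chi(|\beta_d|)=1$ for the divisors $d$ of $n$ without small prime factors. The sequence $\chi(\beta_d)$ is periodic. The difficulty lies in the sign of $\beta_d$, which for odd $d$ is that of $\sin(\pi d\theta)$ for an irrational $\theta$.

In \cite{BLRN} only prime divisors $d$ are used, so one must know how $d\theta$ is distributed as $d$ runs over the primes in a progression. This is obtained from Vinogradov's estimate, the Siegel--Walfisz theorem, the Erd\H os--Tur\'an inequality and a theorem of Bosser and Gaudron on elliptic logarithms. The outcome is then fed into the Selberg sieve.

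We avoid all of these by allowing composite divisors. Write $n=ur$, where $u$ collects the smaller prime factors of $n$, and fix $u$. Each suitable divisor $d$ of $u$ confines $dr\theta/2$ to half of the circle $\R/\Z$, and so forces the set of possible $r$ to have a large Fourier coefficient. By the large sieve, a set with many large Fourier coefficients is small. The only fact needed about the distribution of primes is Mertens' estimate for $\sum 1/p$.

Several of the ideas have earlier sources. The use of residues, and the control of valuations on passing from $n$ to a divisor, come from \cite{BLRN}. Our periodicity proof condenses the one there, which follows Ward \cite{War}, and we replace the appeal to Verzobio's recurrence \cite{Ver} by a short derivation of the identity required. The sign formula is the case of odd indices of a theorem of Silverman and Stephens \cite{SS}, and we prove it directly. Cornelissen and Zahidi \cite[\S7]{CZ} had earlier used periodicity to find primes dividing terms of such sequences to an odd power.

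On the analytic side, the study of divisors in residue classes goes back to Erd\H os \cite{Erd}. The distribution of $d\theta$ over divisors is treated by Dupain, Hall and Tenenbaum \cite{DHT}, and by Kerner and Tenenbaum \cite{KT}, who also use averages of $L$-functions. The device for gaining a logarithm in the large sieve is Montgomery's \cite{Mon}, and Helfgott applies it in a similar way in \cite[\S4.2]{Hel}.

\subsection{Counting by height}
Since our constants grow slowly with $P$, we can count over a whole Mordell--Weil group of rank one.

\begin{theorem}\label{thm:rank1}
If $E(\Q)$ has rank $1$, then for $H\geq 3$ and $\epsilon>0$ we have
\[
\#\left\{Q\in E(\Q)\cap E(\R)^0:
\begin{array}{l}\hh(Q)\leq H,\ y(Q)\text{ is a}\\ \text{sum of two rational squares}\end{array}\right\}
\ll_{E,\epsilon}\frac{H^{1/2}}{(\log H)^{1/2-\epsilon}}.
\]
\end{theorem}

The saving in \cite[Thm.~1.5]{BLRN} is roughly $(\log\log H)^{1/2}$. We do not treat higher rank; for curves with complex multiplication, see the recent work of Au-Yeung \cite{AY}.

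\subsection{Generalisation to Brauer groups}
The results above all follow from the next theorem. It has the same hypotheses as the main theorem of \cite{BLRN}, which is Theorem~1.6 there. The sequence $\beta_n$ is defined in \S\ref{sec:basic} and the character $\chi$ in \S\ref{sec:recap}.

\begin{theorem}\label{thm:main}
Let $b\in\Br\Q(E)$ be ramified at $mP$ for some $m\in\Z$, and let $\chi$ be the Dirichlet character attached to the residue, of modulus $q$. Then $\beta_n\bmod q$ is periodic, and its period $\rho$ satisfies $\rho\ll_{E,q}1$. Suppose that one of the following holds for some $\alpha\in\N$ coprime to $\rho$:
\begin{enumerate}
\item $\chi(|\beta_\alpha|)\notin\{0,1\}$;
\item $\chi(-|\beta_\alpha|)\notin\{0,1\}$ and $P\in E(\R)^0$;
\item $\chi(-|\beta_\alpha|)\notin\{0,1\}$ and $4\nmid\rho$.
\end{enumerate}
Then
\begin{equation}\label{eq:main}
\#\{|n|\leq B: b(nP)=0\in\Br\Q\}\ll_{E,b}\hh(P)^{1/2}\frac{B(\log\log B)^3}{(\log B)^{1/2}}.
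\end{equation}
\end{theorem}

The bound proved in \cite{BLRN} is
\begin{equation}\label{eq:old}
\exp\bigl(\#T+O_{E,b}(\hh(P)^{1/4})\bigr)\frac{B\log\log B}{(\log B)^{1/(2\varphi(\rho))}},
\end{equation}
where $T$ is the set of primes in the denominator of $x(P)$. Let us check that \eqref{eq:main} implies it. As $\chi$ is non-principal we have $q\geq3$, so $\beta_1=1$ and $\beta_{-1}=-1$ are incongruent modulo $q$. Hence $\rho\geq3$, and the exponent of $\log B$ in \eqref{eq:old} is at most $1/4$. Moreover $\hh(P)\gg_E1$, so any constant $O_{E,b}(\hh(P)^{1/2})$ is at most $\exp(O_{E,b}(\hh(P)^{1/4}))$.

We also recover the application to norms \cite[Thm.~1.7]{BLRN}.

\begin{theorem}\label{thm:norm}
Let $K$ be a number field having a subfield which is cyclic over $\Q$ and not totally real. If $P\in E(\R)^0$, then
\[
\#\{|n|\leq B: y(nP)\text{ is a norm from }K\}\ll_{E,K}\hh(P)^{1/2}\frac{B(\log\log B)^3}{(\log B)^{1/2}}.
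\]
\end{theorem}

\subsection*{Outline of the paper}
The local facts we need are collected in \S\ref{sec:Qp}. In \S\ref{sec:EDS} we treat the periodicity and signs of $\beta_n$ and prove the key estimate, Proposition~\ref{prop:key}. Theorem~\ref{thm:main} is deduced in \S\ref{sec:Br}, and the other theorems in \S\ref{sec:app}.

\subsection{Notation and conventions}
We write $O$ for the origin of $E$ and $\Delta$ for the discriminant of its equation. The letter $p$ denotes a prime, $\varphi$ and $\mu$ are the functions of Euler and M\"obius, and $e(\xi)=\exp(2\pi i\xi)$. Points where a function or Brauer class is undefined are omitted from all counts.

The canonical height satisfies $\hh(nQ)=n^2\hh(Q)$ and $\hh(Q)=\frac12h(x(Q))+O_E(1)$, where $h$ is the logarithmic height on $\Q$, and it is positive on non-torsion points \cite[Thm.~VIII.9.3]{Sil09}. Only finitely many rational points have bounded height, so $\hh(P)\gg_E1$. We use Mertens' estimate $\sum_{p\leq z}1/p=\log\log z+O(1)$ and its consequence $k/\varphi(k)\ll\log\log(3k)$.

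\section{Elliptic curves over \texorpdfstring{$\Q_p$}{Qp}}\label{sec:Qp}

The equation of $E$ need not be minimal at $p$. For $Q\in E(\Q_p)$ put
\[
v_p(Q)=\max\{0,-v_p(x(Q))/2\},\qquad v_p(O)=\infty,
\]
and for $i\geq1$ put $E_i(\Q_p)=\{Q:v_p(Q)\geq i\}$. Let $E_0(\Q_p)\supseteq E_1(\Q_p)$ be the group of points with non-singular reduction.

The parameter $t=-x/y$ identifies $E_1(\Q_p)$ with the formal group on $p\Z_p$, and $v_p(t(Q))=v_p(Q)$ there. For $i\geq1$ the $E_i(\Q_p)$ are open subgroups, with successive quotients of order $p$ \cite[Props.~IV.3.2, VII.2.2]{Sil09}. It follows that for $Q\in E_1(\Q_p)$ we have
\begin{equation}\label{eq:val}
v_p(nQ)\geq v_p(Q)+v_p(n),\quad\text{with equality when }p\nmid n.
\end{equation}
The index $I_p=[E(\Q_p):E_1(\Q_p)]$ is finite, by compactness.

\begin{lemma}\label{lem:par}
Let $Q,R\in E(\Q_p)$ with $Q,R,Q\pm R\neq O$. If $p\nmid\Delta$ or $R\in E_1(\Q_p)$, then
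\[
v_p(Q+R)+v_p(Q-R)=2v_p(Q)+2v_p(R)+v_p(x(R)-x(Q)).
\]
\end{lemma}

\begin{proof}
For $Q,R\in E_0(\Q_p)$ this identity is the quasi-parallelogram law for the N\'eron local height, which equals $v_p(\cdot)+v_p(\Delta)/12$ on $E_0(\Q_p)$; see \cite[Thm.~VI.4.1, Ex.~6.3]{Sil94} or \cite[Ch.~III, \S4]{Lan}. In the remaining case $R\in E_1(\Q_p)$ and $Q\notin E_1(\Q_p)$. Then $v_p(Q)=v_p(Q\pm R)=0$ and $v_p(x(R)-x(Q))=-2v_p(R)$, so both sides vanish.
\end{proof}

\section{Elliptic divisibility sequences}\label{sec:EDS}

\subsection{Basic properties}\label{sec:basic}
For $n\neq0$ write $x(nP)=A_n/e_n^2$ in lowest terms, with $e_n\in\N$. Let $\psi_n$ be the $n$th division polynomial, with $\psi_{-n}=-\psi_n$. Following \cite{Ver,BLRN}, set
\[
\beta_0=0,\qquad\beta_n=\sign(\psi_n(P))\,e_n/e_1\quad(n\neq0).
\]
Thus $v_p(\beta_n)=v_p(nP)-v_p(P)$. By \S\ref{sec:Qp} the $\beta_n$ are integers, and for each prime power $p^i$ the set $\{n:p^i\mid\beta_n\}$ is a subgroup of $\Z$.

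The division polynomials satisfy
$\psi_{n+r}\psi_{n-r}=(x(rP)-x(nP))\psi_n^2\psi_r^2$ at $P$, by \cite[Ex.~3.7]{Sil09}. Therefore
\begin{equation}\label{eq:sign}
\sign(\beta_{n+r}\beta_{n-r})=\sign(x(rP)-x(nP))\qquad(n,r,n\pm r\neq0).
\end{equation}

\subsection{Periodicity}

\begin{proposition}\label{prop:period}
Let $q\in\N$ and $r=q\prod_{p\mid q\Delta}I_p$. Then $\beta_{n+2\varphi(q)r}\equiv\beta_n\bmod q$ for all $n\in\Z$.
\end{proposition}

\begin{proof}
For $p\mid q\Delta$ the point $(r/q)P$ lies in $E_1(\Q_p)$, and hence so does $rP$. By \eqref{eq:val} we also have $q\mid\beta_r$. This settles the case $r\mid n$. If $r\nmid n$, then
\begin{equation}\label{eq:rec}
\beta_{n+r}\beta_{n-r}=\bigl(x(rP)-x(nP)\bigr)\frac{e_n^2e_r^2}{e_1^2}=A_r\beta_n^2-A_n\beta_r^2.
\end{equation}
Indeed, the first two expressions have the same sign by \eqref{eq:sign}, and the same valuation at every prime by Lemma~\ref{lem:par}.

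Let $g=\gcd(\beta_n,q)$. Since $q\mid\beta_r$, the subgroup property gives $\gcd(\beta_{n+jr},q)=g$ for all $j$. So the integers $w_j=\beta_{n+jr}/g$ are units modulo $q/g$. Applying \eqref{eq:rec} to $n+jr$ and dividing by $g^2$ gives $w_{j+1}w_{j-1}\equiv A_rw_j^2\bmod q/g$. Thus $A_r$ is also a unit, and by induction
\[
w_j\equiv w_0(w_1/w_0)^jA_r^{j(j-1)/2}\bmod q/g.
\]
For $j=2\varphi(q)$ this reads $w_j\equiv w_0\bmod q/g$. Now multiply by $g$.
\end{proof}

\subsection{Signs}

\begin{lemma}\label{lem:signs}
If $P\notin E(\R)^0$, then $\sign\beta_n=(-1)^{(n-1)/2}$ for odd $n\in\N$. If $P\in E(\R)^0$, then there is an irrational $\theta$ such that $\sign\beta_n=\sign\sin(\pi n\theta)$ for odd $n\in\N$, and
\begin{equation}\label{eq:liouville}
-\log|k\theta-a|\ll_Ek^2\hh(P)\qquad(k\in\N,\ a\in\Z,\ |k\theta-a|\leq1).
\end{equation}
\end{lemma}

\begin{proof}
We use \eqref{eq:sign} with $r=1$ and $n$ even, and induct from $\beta_1=1$. Suppose that $P\notin E(\R)^0$. Then $nP\in E(\R)^0$, and this component lies to the right of the other one. So $\beta_{n+1}\beta_{n-1}<0$, as required.

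Suppose that $P\in E(\R)^0$. The Weierstrass $\wp$-function gives an isomorphism $\R/\Z\cong E(\R)^0$. Under it $x$ becomes an even function which decreases strictly on $(0,1/2]$ and has a double pole at $0$. Let $\theta\in(0,1)$ correspond to $P$; it is irrational as $P$ has infinite order. Then $x(P)-x(nP)$ has the same sign as
\[
\sin^2(\pi n\theta)-\sin^2(\pi\theta)=\sin(\pi(n+1)\theta)\sin(\pi(n-1)\theta),
\]
which gives the sign formula. Finally, the double pole gives $|k\theta-a|^{-2}\ll_E1+|x(kP)|$, while $\log(1+|x(kP)|)\leq h(x(kP))+1\ll_Ek^2\hh(P)$.
\end{proof}

\subsection{Main result}
Let $B$ be large and put $\lambda=\log\log B$. Call a positive integer \emph{rough} if all of its prime factors exceed $\log B$. Our key estimate rests on two lemmas. The first says that the rough divisors of an integer tend to occupy many residue classes.

\begin{lemma}\label{lem:div}
Let $k\in\N$ with $k\leq B$. For $u\in\N$, let $u^*$ be the product of the primes $p\mid u$ with $p>\log B$ and $p\nmid k$. Let $\nu(u)\leq\varphi(k)$ be the number of classes modulo $k$ which contain a divisor of $u^*$. Then
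\[
\sum_{u\leq B}\frac1u\left(\frac1{\nu(u)}-\frac1{\varphi(k)}\right)\ll\lambda(\log B)^{1/2}.
\]
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, the proportion of pairs of divisors of $u^*$ which are congruent modulo $k$ is at least $1/\nu(u)$. By orthogonality of the characters $\eta\bmod k$, this proportion equals
\[
\frac1{\varphi(k)}\sum_\eta f_\eta(u),\quad\text{where}\quad
f_\eta(u)=\prod_{p\mid u^*}\left|\frac{1+\eta(p)}2\right|^2=\prod_{p\mid u^*}\frac{1+\re\eta(p)}2.
\]
The principal character $\eta_0$ contributes $1/\varphi(k)$. Each $f_\eta$ is multiplicative with values in $[0,1]$. So with $s=1+1/\log B$ we have
\[
\sum_{u\leq B}\frac{f_\eta(u)}u\ll\sum_{u=1}^\infty\frac{f_\eta(u)}{u^s}
\ll\exp\Biggl(\sum_p\frac{1+\re\eta(p)}{2p^s}+\sum_{p\leq\log B\text{ or }p\mid k}\frac1p\Biggr)
\ll\lambda\,|\zeta(s)L(s,\eta)|^{1/2}.
\]
Here we used Mertens' estimate and the fact that $k$ has $O(\log B)$ prime factors. For $\eta\neq\eta_0$, partial summation gives $L(s,\eta)=\sum_{l\leq k}\eta(l)l^{-s}+O(1)$. Hence, by orthogonality again,
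\[
\frac1{\varphi(k)}\sum_{\eta\neq\eta_0}|L(s,\eta)|^{1/2}
\leq1+\frac1{\varphi(k)}\sum_{\eta\neq\eta_0}|L(s,\eta)|^2\ll1+\sum_{l\leq k}\frac1{l^2}\ll1.
\]
As $\zeta(s)\ll\log B$, the lemma follows.
\end{proof}

For a set of integers $\cR\subseteq[1,N]$ write $F(\xi)=\sum_{r\in\cR}e(r\xi)$. The large sieve inequality \cite[Thm.~7.7]{IK} states that
\begin{equation}\label{eq:LS}
\sum_j|F(\xi_j)|^2\leq(N+\delta^{-1})\,\#\cR
\end{equation}
whenever the real numbers $\xi_j$ are at least $\delta$ apart modulo $1$. The second lemma is a version of this for sifted sets.

\begin{lemma}\label{lem:LS}
Let $z\geq2$, $M\in\N$ and $N\geq2Mz^2$. Suppose that no element of $\cR\subseteq[1,N]$ has a prime factor $p\leq z$. Let $a_1,\dots,a_J$ be integers which are distinct modulo $M$, and let $|\xi_j-a_j/M|\leq1/(4Mz^2)$. Then
\[
\sum_{j=1}^J|F(\xi_j)|^2\leq\frac M{\varphi(M)}\cdot\frac{2N}{\log z}\,\#\cR.
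\]
In particular, taking $M=J=1$ and $\xi_1=0$ gives $\#\cR\leq2N/\log z$.
\end{lemma}

\begin{proof}
Let $l\leq z$ and let $c$ run over the reduced residues modulo $l$. Each $r\in\cR$ is coprime to $l$, so $\sum_ce(cr/l)=\mu(l)$. Thus $\sum_cF(\xi+c/l)=\mu(l)F(\xi)$, and Cauchy--Schwarz gives
\[
\frac{\mu(l)^2}{\varphi(l)}|F(\xi)|^2\leq\sum_c|F(\xi+c/l)|^2.
\]
Sum this over $\xi=\xi_j$ and over all $l\leq z$ coprime to $M$. The fractions $a_j/M+c/l$ which arise are distinct modulo $1$, so are at least $1/(Mz^2)$ apart. The points $\xi_j+c/l$ are therefore at least $1/(2Mz^2)\geq1/N$ apart, and by \eqref{eq:LS} the right-hand sides sum to at most $2N\#\cR$. It remains to note that
\[
\frac M{\varphi(M)}\sum_{\substack{l\leq z\\ \gcd(l,M)=1}}\frac{\mu(l)^2}{\varphi(l)}\geq\sum_{n\leq z}\frac1n\geq\log z,
\]
as one sees on expanding each $1/(p-1)$ and $p/(p-1)$ as a geometric series.
\end{proof}

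\begin{proposition}\label{prop:key}
Let $\chi$ be a Dirichlet character modulo $q$ and let $\rho$ be the period of $\beta_n\bmod q$. Assume that one of the conditions \textup{(1)--(3)} of Theorem~\ref{thm:main} holds for some $\alpha\in\N$ coprime to $\rho$. If $B$ is large in terms of $E$ and $q$, then
\[
\#\{1\leq n\leq B:\chi(|\beta_d|)=1\text{ for all rough }d\mid n\}\ll_{E,q}\hh(P)^{1/2}\frac{B\lambda^3}{(\log B)^{1/2}}.
\]
\end{proposition}

\begin{proof}
Put $z=B^{1/(16\lambda)}$. By Proposition~\ref{prop:period} we have $\rho\ll_{E,q}1$, so we may assume that $4\rho<\log B<z$ and $8z^2\leq B^{1/4}$. Write $n=ur$, where the prime factors of $u$ are at most $z$ and those of $r$ exceed $z$.

Large $u$ are removed by Rankin's trick. With $\sigma=1/\log z$ we have $p^\sigma<3$ for $p\leq z$. So the number of $n\leq B$ with $u>B^{1/4}$ is at most
\[
\sum_{u>B^{1/4}}\frac Bu\leq B^{1-\sigma/4}\prod_{p\leq z}(1-p^{\sigma-1})^{-1}\ll\frac B{(\log B)^4}(\log z)^3\leq\frac B{\log B},
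\]
where $u$ runs over the integers with no prime factor above $z$.

For $u\leq B^{1/4}$, let $\cR_u\subseteq[1,B/u]$ be the set of $r$ for which $n=ur$ is counted in the proposition. We must bound $\sum_u\#\cR_u$. In each of the two cases below we choose a modulus $k$ and define $u^*$ and $\nu(u)$ as in Lemma~\ref{lem:div}. If $d\mid u^*$ and $r\in\cR_u$, then $dr$ is a rough divisor of $ur$. In particular it is odd, and
\begin{equation}\label{eq:star}
\chi(|\beta_{dr}|)=1\qquad(d\mid u^*,\ r\in\cR_u).
\end{equation}

\medskip\noindent
\textbf{Case 1. $\chi(-1)=1$ or $P\notin E(\R)^0$.}
Take $k=4\rho$. By periodicity and Lemma~\ref{lem:signs}, the value $\chi(|\beta_d|)$ for odd $d\in\N$ depends only on $d\bmod k$. It differs from $1$ on some reduced class modulo $k$, as follows.
\begin{itemize}
\item If $\chi(-1)=1$, each of (1)--(3) gives $\chi(\beta_\alpha)\neq1$. Take an odd $d\in\{\alpha,\alpha+\rho\}$.
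\item If $\chi(-1)=-1$ and $4\mid\rho$, then (1) must hold. Take $d=\alpha$.
\item If $\chi(-1)=-1$ and $4\nmid\rho$, take $d\equiv1\bmod\rho$ with $d\equiv3\bmod4$. Then $\beta_d<0$ and $\beta_d\equiv1\bmod q$, so $\chi(|\beta_d|)=-1$.
\end{itemize}
Every $r\in\cR_u$ is coprime to $k$. So \eqref{eq:star} shows that $\cR_u$ is empty when $\nu(u)=\varphi(k)$. For the other $u$ we have $1/\nu(u)-1/\varphi(k)\geq k^{-2}$, and $\#\cR_u\leq2B/(u\log z)$ by Lemma~\ref{lem:LS}. Lemma~\ref{lem:div} now gives
\[
\sum_u\#\cR_u\ll\frac{k^2B}{\log z}\,\lambda(\log B)^{1/2}\ll_{E,q}\frac{B\lambda^2}{(\log B)^{1/2}}.
\]

\medskip\noindent
\textbf{Case 2. $\chi(-1)=-1$ and $P\in E(\R)^0$.}
Let $\theta$ be as in Lemma~\ref{lem:signs}. By Dirichlet's approximation theorem there are coprime integers $a,k$ with $1\leq k\leq B^{1/2}$ and $|k\theta-a|\leq B^{-1/2}$. By \eqref{eq:liouville} we have
\begin{equation}\label{eq:k}
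1/k\ll_E(\hh(P)/\log B)^{1/2}.
\end{equation}

Fix $u$ and choose a set $D$ of $\nu(u)$ divisors of $u^*$ which are distinct modulo $k$. Let $\cR$ be the part of $\cR_u$ lying in one residue class modulo $\rho$, and let $F$ be its exponential sum. For $d\in D$ and $r\in\cR$, equation \eqref{eq:star} says that
\[
\sign\sin(\pi dr\theta)=\chi(\beta_{dr}).
\]
The right-hand side is independent of $r$, so $\sum_{r\in\cR}|\sin(\pi dr\theta)|\leq|F(d\theta/2)|$. Summing the inequality $1\leq2|\sin\xi|+\cos2\xi$ over $\xi=\pi dr\theta$ therefore gives
\begin{equation}\label{eq:large}
\#\cR\leq2|F(d\theta/2)|+|F(d\theta)|\qquad(d\in D).
\end{equation}

For fixed $j\in\{1,2\}$, the integers $jda$ with $d\in D$ are distinct modulo $2k$. Since $d\leq B^{1/4}$, we also have
\[
\left|\frac{jd\theta}2-\frac{jda}{2k}\right|\leq\frac1{kB^{1/4}}\leq\frac1{8kz^2}.
\]
So Lemma~\ref{lem:LS} applies to the points $jd\theta/2$, with $M=2k$ and $N=B/u\geq B^{3/4}\geq4kz^2$. Squaring \eqref{eq:large} and summing over $d\in D$, we obtain
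\[
\nu(u)(\#\cR)^2\ll\frac{\lambda B}{u\log z}\,\#\cR,
\qquad\text{whence}\qquad
\#\cR_u\ll\frac{\rho B\lambda^2}{\log B}\cdot\frac1{u\,\nu(u)}.
\]
By Lemma~\ref{lem:div} it follows that
\[
\sum_u\#\cR_u\ll\frac{\rho B\lambda^2}{\log B}\left(\lambda(\log B)^{1/2}+\frac{\log B}{\varphi(k)}\right)
\ll\rho B\lambda^3\left(\frac1{(\log B)^{1/2}}+\frac1k\right).
\]
In view of \eqref{eq:k} and $\hh(P)\gg_E1$, this completes the proof.
\end{proof}

\section{Brauer groups}\label{sec:Br}

\subsection{Recap of Brauer groups}\label{sec:recap}
The residue of $b\in\Br\Q(E)$ at a point $Q\in E(\Q)$ lies in $\mathrm H^1(\Q,\Q/\Z)$. By the Kronecker--Weber theorem we may regard it as a primitive Dirichlet character $\chi$, of modulus $q$ say. Replacing $\chi$ by a Galois conjugate affects none of our statements, so the conventions in this identification do not matter. The class $b$ is \emph{ramified} at $Q$ if $\chi$ is non-principal; this happens for only finitely many $Q$.

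We need the following standard facts \cite[Chs.~1, 3]{CTS}, \cite[Ch.~XIV, \S1]{Ser79}.
\begin{itemize}
\item For $g\in\Q(E)^\times$, the cyclic algebra $(\chi,g)$ has residue $\chi^{\ord_Qg}$ at $Q$.
\item A class with trivial residue at $Q$ lies in $\Br U$ for an open neighbourhood $U$ of $Q$.
\item We have $\Br\Z_p=0$. For $p\nmid q$ and $c\in\Q_p^\times$, the class $(\chi,c)\in\Br\Q_p$ is zero exactly when $\chi(p)^{v_p(c)}=1$.
\end{itemize}

\subsection{Specialisation}
The following is a form of the local criterion in \cite[\S4.2]{BLRN}.

\begin{lemma}\label{lem:spec}
Let $b\in\Br\Q(E)$ be ramified at $O$ with residue $\chi$. There is a finite set of primes $S$, containing those which divide $q$, such that every $Q\in E(\Q)$ with $b(Q)=0$ satisfies $\chi(p)^{v_p(Q)}=1$ for all $p\notin S$.
\end{lemma}

\begin{proof}
The function $t=-x/y$ is a uniformiser at $O$, so $b'=b-(\chi,t)$ lies in $\Br U$ for some open $U\ni O$. By spreading out, there is a finite $S$, which we take to contain the primes dividing $q$, such that $b'$ extends to an open neighbourhood $\mathcal U$ of the zero section in the Weierstrass model over $\Z[S^{-1}]$.

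Let $p\notin S$. We may assume that $v_p(Q)>0$. Then $Q$ reduces to $O$ modulo $p$, so $Q\in\mathcal U(\Z_p)$ and $b'(Q)$ vanishes in $\Br\Q_p$. Hence so does $(\chi,t(Q))$. As $v_p(t(Q))=v_p(Q)$, the result follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The assertions about $\rho$ are contained in Proposition~\ref{prop:period}.

The point $mP$ is one of the finitely many ramification points of $b$. Since $\hh(mP)=m^2\hh(P)$, we have $m\ll_{E,b}1$. Pulling $b$ back along translation by $mP$ gives one of finitely many classes, now with residue $\chi$ at $O$, and alters the count by $O(|m|)$. So we may assume that $m=0$. We may also assume that $B$ is large in terms of $E$ and $b$, and that $\hh(P)\leq\log B$, as otherwise \eqref{eq:main} is trivial.

Since $v_p(-Q)=v_p(Q)$, Lemma~\ref{lem:spec} reduces us to counting the $1\leq n\leq B$ with
\begin{equation}\label{eq:local}
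\chi(p)^{v_p(nP)}=1\quad\text{for all }p\notin S.
\end{equation}
Let $o_p\leq I_p$ be the order of $P$ in $E(\Q_p)/E_1(\Q_p)$. We discard $n$ if it is divisible by
\begin{itemize}
\item[(a)] a prime $p>\log B$ with $p\mid e_1$, or
\item[(b)] $p\,o_p$, for a prime $p$ with $o_p>\log B$.
\end{itemize}
As $e_1$ has $O(\log e_1)=O_E(\hh(P))$ prime factors, the number of $n$ discarded is
\[
\ll_E\frac B{\log B}\Bigl(\hh(P)+\sum_{p\leq B}\frac1p\Bigr)\ll\frac{B(\hh(P)+\lambda)}{\log B}.
\]
This is acceptable because $\hh(P)\leq\log B$.

Now let $n$ be one of the remaining solutions of \eqref{eq:local}, and let $d$ be a rough divisor of $n$. We claim that $\chi(|\beta_d|)=1$.

Let $p\mid\beta_d$, so that $v_p(dP)>v_p(P)$. If $p\mid e_1$, then \eqref{eq:val} forces $p\mid d$, which is excluded by (a). Hence $v_p(P)=0$, and $o_p$ is a divisor of $d$ greater than $1$. As $d$ is rough, we get $o_p>\log B$. This implies that $p\notin S$, since $B$ is large. It also implies that $p\nmid n/d$, by (b). Applying \eqref{eq:val} to $dP$, we find that $v_p(\beta_d)=v_p(dP)=v_p(nP)$. So by \eqref{eq:local},
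\[
\chi(|\beta_d|)=\prod_{p\mid\beta_d}\chi(p)^{v_p(nP)}=1.
\]
This proves the claim, and \eqref{eq:main} follows from Proposition~\ref{prop:key}.\qed

\section{Applications}\label{sec:app}

The deductions in this section follow those of \cite[\S5]{BLRN}. Note that if $\chi(-1)=-1$ and $P\in E(\R)^0$, then condition (2) of Theorem~\ref{thm:main} holds with $\alpha=1$.

\subsection{Proof of Theorem~\ref{thm:conic}}
Let $b$ be the quaternion class of the generic fibre. Away from finitely many points $Q$, the fibre above $Q$ has a rational point exactly when $b(Q)=0$. The residue of $b$ at a non-split fibre is the quadratic character of its splitting field \cite[\S11.3]{CTS}. This character is odd when the field is imaginary, so Theorem~\ref{thm:main} applies.\qed

\subsection{Proof of Theorems~\ref{thm:norm} and~\ref{thm:y}}
Let $\chi$ be a faithful character of the Galois group of the given cyclic subfield; it is odd. Put $b=(\chi,y)$. If $y(Q)\neq0$ is a norm from $K$, then it is a norm from the subfield, so $b(Q)=0$. The residue of $b$ at $O$ is the odd character $\chi^{-3}$, so Theorem~\ref{thm:main} gives Theorem~\ref{thm:norm}. Theorem~\ref{thm:y} is the case $K=\Q(i)$.\qed

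\subsection{Proof of Theorem~\ref{thm:rank1}}
We may take $H$ large. Write $E(\Q)\cap E(\R)^0=\Z P_0\oplus G$ with $G$ finite. Let $\mathcal K$ be the set of positive integers composed of primes dividing $\#G$. The series $\sum_{k\in\mathcal K}k^{-\delta}$ converges for every $\delta>0$.

Multiplication by an integer coprime to $\#G$ permutes $G$. So every non-torsion point under consideration has the form $n(kP_0+R)$ with $k\in\mathcal K$, $R\in G$ and $0<|n|\leq(H/\hh(P_0))^{1/2}/k$.

If $k\leq\log H$, we apply Theorem~\ref{thm:y} to $kP_0+R$, which has height $k^2\hh(P_0)$. Each pair $(k,R)$ then contributes $O_E(H^{1/2}(\log\log H)^3/(\log H)^{1/2})$, and there are $O_{E,\epsilon}((\log H)^{\epsilon/2})$ such pairs. The remaining $k$ contribute
\[
\ll_E\sum_{k\in\mathcal K,\ k>\log H}\frac{H^{1/2}}k
\leq\frac{H^{1/2}}{(\log H)^{1/2}}\sum_{k\in\mathcal K}\frac1{k^{1/2}}\ll_E\frac{H^{1/2}}{(\log H)^{1/2}}.
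\]
Adding these bounds gives the theorem.\qed

\end{document}
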